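\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not_conv}{Notation and Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Fundamental groups of even-dimensional Calabi--Yau manifolds]{Fundamental Groups of Even-Dimensional Calabi--Yau Manifolds are Solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler manifold with vanishing first Chern class and holomorphic Euler characteristic $2^a3^b$ has solvable fundamental group. This applies in particular to every even-dimensional projective manifold with trivial canonical bundle and no holomorphic forms of intermediate degree. As applications, we characterize irreducible Calabi--Yau manifolds of even dimension by the conditions $c_1=0$, $\chi(\OO)=2$ and $H_1=0$, and we show that solvability is the optimal conclusion.
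\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Beauville--Bogomolov decomposition theorem \cite[Th\'eor\`eme 2]{Beauville83a}, a compact K\"ahler manifold $X$ with $c_1(X)=0$ is a free quotient
\[
    X \simeq \Big( T\times \prod_i Y_i \Big) \big/ G ,
\]
where $G$ is a finite group, $T$ is a complex torus, and each $Y_i$ is either an irreducible Calabi--Yau manifold or an irreducible holomorphic symplectic (IHS) manifold. The theorem gives no information about $G$. A basic problem is to determine how much of $G$, and hence of the decomposition, can be read off from the holomorphic forms on $X$ itself.

In the symplectic case the answer is known. Huybrechts and Nieper-Wi{\ss}kirchen \cite[Proposition A.1]{HNW11} showed that IHS manifolds are recognized among symplectic manifolds by the cohomology of their structure sheaf. Schwald \cite[Theorem 1]{Schwald22} proved that the conditions $h^{1,0}=0$ and $h^{2,0}=1$ already suffice. In both results simple connectedness is a conclusion and not a hypothesis.

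The Calabi--Yau case behaves differently. In algebraic geometry one often requires of a Calabi--Yau manifold only that
\[
    \omega_X\simeq \OO_X \quad\text{and}\quad H^i(X,\OO_X)=0 \ \text{ for } \ 0<i<\dim X .
\]
Following \cite{BCS24}, we call such an $X$ a \emph{weak Calabi--Yau manifold}. It need not be simply connected, even if its dimension is even: the quotient of a product of two K3 surfaces by a pair of Enriques involutions, acting diagonally, is an example. The familiar statement that even-dimensional Calabi--Yau manifolds are simply connected, like its singular version \cite[Section 13]{GGK19}, assumes the vanishing of intermediate forms on all (quasi-)\'etale covers as well. It is therefore natural to ask:

\medskip
\noindent\emph{What can be said about the fundamental group of a weak Calabi--Yau manifold of even dimension? In particular, can it be nontrivial and perfect, as for the Poincar\'e sphere?}
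\medskip

More generally, one may consider all compact K\"ahler manifolds $X$ with $c_1(X)=0$ and $\chi(X,\OO_X)\neq 0$. Their fundamental groups are finite by the decomposition theorem. This class contains the \emph{Enriques manifolds} of Oguiso--Schr\"oer \cite{OS11} and Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti \cite{BNWS11}, that is, the nontrivial free quotients of IHS manifolds. Their fundamental group is cyclic, and its order is called the \emph{index}. The class also contains Krug's varieties with $\P^n[k]$-units for even $k$. Krug \cite{Krug18} studied the action of the fundamental group on the forms of the universal cover and described this cover for $k=4$; to our knowledge, his is the closest earlier work. When the cover has many factors, the fundamental group may permute them, and its structure is much less clear.

Our main result constrains this structure in terms of $\chi(X,\OO_X)$ alone, independently of the dimension and of the deformation types of the factors. We write $m_p$ for the largest power of a prime $p$ that divides a positive integer $m$.

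\begin{thm}[Solvability of the fundamental group]
\label{thm:main}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$ and $\chi\coloneqq\chi(X,\OO_X)\neq 0$. The following statements hold for the finite group $\pi_1(X)$:
\begin{enumerate}[\normalfont (i)]
    \item If a nonabelian composition factor of $\pi_1(X)$ has a nontrivial cyclic Sylow $p$-subgroup, then $p$ divides $\chi$.
    \item The number of nonabelian factors in a chief series of $\pi_1(X)$ is at most
    \[
        \sum_{p\geq 5}(\chi_p-1) .
    \]
    \item If $\chi=2^a3^b$ for some $a,b\geq 0$, then $\pi_1(X)$ is solvable. In particular, every weak Calabi--Yau manifold of even dimension has solvable fundamental group.
\end{enumerate}
\end{thm}

The second question above thus has a negative answer. This gives a Calabi--Yau counterpart of the results of \cite{HNW11,Schwald22}, in which no condition is imposed on any cover of $X$.

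\begin{thm}[Characterization of irreducible Calabi--Yau manifolds]
\label{thm:characterization}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$.
\begin{enumerate}[\normalfont (i)]
    \item $X$ is a K3 surface or an irreducible Calabi--Yau manifold of even dimension if and only if $\chi(X,\OO_X)=2$ and $H_1(X,\Z)=0$.
    \item $X$ is an IHS fourfold if and only if $\chi(X,\OO_X)=3$ and $H_1(X,\Z)=0$.
\end{enumerate}
\end{thm}

Our last main result is a converse to Theorem \ref{thm:main}(iii). Call a finite group \emph{admissible} if it embeds into the fundamental group of a compact K\"ahler manifold $X$ with $c_1(X)=0$ and $\chi(X,\OO_X)=1$.

\begin{thm}[Realization of solvable groups]
\label{thm:realization}
A finite group $\Gamma$ is admissible if and only if it is solvable and $\Z/p\Z$ is admissible for every prime $p$ dividing $|\Gamma|$. Every group of order $2^a3^b$ is admissible, and every admissible group embeds into the fundamental group of a weak Calabi--Yau manifold of even dimension.
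\end{thm}

In particular, neither the derived length nor the Fitting length of the groups in Theorem \ref{thm:main}(iii) is bounded.

\medskip

We briefly indicate where the difficulty lies. Every prime dividing $|\pi_1(X)|$ is the index of an Enriques manifold; see Proposition \ref{prop:primes}. The examples of \cite{OS11,BNWS11} have index $2$, $3$ or $4$, and if no other primes occurred, then solvability would follow from Burnside's $p^aq^b$ theorem. However, the possible indices are unknown for arbitrary deformation types; see \cite{BGGG25,K3n26} for recent work on particular types. Our proof needs no information about them.

Instead, for each prime $p$ we truncate the algebra of holomorphic forms of the universal cover and keep only the $p$-primary part of the action. The result is a monomial representation $V_p$ whose character vanishes on all elements of order divisible by $p$. We then follow the normalized dimension of its invariants along a subnormal series, and show that it must jump at every nonabelian simple factor with a nontrivial cyclic Sylow $p$-subgroup. This bookkeeping is modeled on the treatment of the projective cover of the trivial module by Malle and Weigel \cite{MW08}. The classification of finite simple groups is used once, in Lemma \ref{lem:cyclic_Sylow}.

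Two limitations should be stated. We do not determine for which primes $p\geq5$ the group $\Z/p\Z$ is admissible. Moreover, our method says nothing about weak Calabi--Yau manifolds of odd dimension, for which $\chi(X,\OO_X)=0$.

\medskip

The representation-theoretic tools are developed in Section \ref{section:representations}, and Theorem \ref{thm:main} is proved in Section \ref{section:solvability}. In Section \ref{section:applications} we deduce Theorems \ref{thm:characterization} and \ref{thm:realization}, and we extend Theorem \ref{thm:main} to K\"ahler manifolds with nonnegative Ricci curvature.

\section{Preliminaries}
\label{section:preliminaries}

\begin{not_conv}~
\begin{enumerate}[(1)]
    \item Manifolds are connected and of positive dimension. The first Chern class is taken with real coefficients.
    \item Representations are complex and finite-dimensional. We denote by $U^H$ the subspace of $H$-invariant vectors of a representation $U$.
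    \item An element of a finite group is \emph{$p$-singular} if its order is divisible by $p$.
    \item A root of unity $\zeta$ factors uniquely as a root of unity $\zeta^{(p)}$ of $p$-power order times one of order prime to $p$. The map $\zeta\mapsto\zeta^{(p)}$ is a group homomorphism.
\end{enumerate}
\end{not_conv}

\subsection{The universal cover}
\label{subsection:cover}

An \emph{irreducible Calabi--Yau manifold} is a simply connected weak Calabi--Yau manifold of dimension at least three. An \emph{IHS manifold} is a simply connected compact K\"ahler manifold whose space of holomorphic $2$-forms is spanned by a symplectic form. It will be convenient to treat the two notions together.

\begin{dfn}
An \emph{even factor} is an IHS manifold or an irreducible Calabi--Yau manifold of even dimension.
\end{dfn}

By \cite{Beauville83a}, the algebra of holomorphic forms on an even factor $Y$ is
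\begin{equation}
\label{eq:forms}
    \bigoplus_k H^0(Y,\Omega^k_Y)=\C[\sigma]/(\sigma^d), \quad \text{where } \ d=\chi(Y,\OO_Y)\geq 2
\end{equation}
and $\sigma$ has even degree. In the IHS case $\sigma$ is a symplectic form and $d=\frac12\dim Y+1$. In the Calabi--Yau case $\sigma$ is a volume form and $d=2$.

\begin{lem}
\label{lem:cover}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$ and $\chi\coloneqq\chi(X,\OO_X)\neq0$. Then $G\coloneqq\pi_1(X)$ is finite, and the universal cover of $X$ is a product $\widetilde X=\prod_{i\in I}Y_i$ of even factors. Setting $d_i\coloneqq\chi(Y_i,\OO_{Y_i})$, we have
\begin{equation}
\label{eq:order}
    \chi\cdot|G|=\prod_{i\in I}d_i .
\end{equation}
Moreover, $\chi=\sum_k h^0(X,\Omega^k_X)$; in particular, $\chi>0$.
\end{lem}

\begin{proof}
The holomorphic Euler characteristic is multiplicative for products, and it is multiplied by the degree under finite \'etale covers. It vanishes for tori of positive dimension and for irreducible Calabi--Yau manifolds of odd dimension. Hence a Beauville--Bogomolov cover of $X$ is a product of even factors. It is thus simply connected, and \eqref{eq:order} follows. By \eqref{eq:forms}, neither this cover nor $X$ carries a nonzero holomorphic form of odd degree, so the last assertion follows from Hodge symmetry.
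\end{proof}

According to \cite[Section 3]{Beauville83b}, an automorphism of a product of even factors permutes the factors. Thus, in the setting of Lemma \ref{lem:cover}, the group $G$ acts on $I$, and for each $g\in G$ there are isomorphisms $g_i\colon Y_i\to Y_{g(i)}$ such that
\[
    (g\cdot y)_{g(i)}=g_i(y_i) \quad\text{for all } \ y\in\widetilde X .
\]
Choose a generator $\sigma_i$ as in \eqref{eq:forms} on each $Y_i$, and define $\rho(g,i)\in\C^*$ by
\[
    (g_i^{-1})^*\sigma_i=\rho(g,i)\,\sigma_{g(i)} .
\]
These numbers satisfy the cocycle relation
\begin{equation}
\label{eq:cocycle}
    \rho(gh,i)=\rho\big(g,h(i)\big)\,\rho(h,i) .
\end{equation}
In particular, $\rho(\,\cdot\,,i)$ restricts to a character of the stabilizer of $i$.

We may and do assume that every $\rho(g,i)$ is a root of unity. Indeed, fix $i$, choose for each $j$ in the orbit of $i$ an element $t_j\in G$ with $t_j(i)=j$, taking $t_i=1$, and rescale $\sigma_j$ so that $\rho(t_j,i)=1$. Then \eqref{eq:cocycle} gives $\rho(g,j)=\rho\big(t_{g(j)}^{-1}\,g\,t_j,\,i\big)$, which is a value of a character of a finite group.

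\subsection{Automorphisms without fixed points}

The next statement is standard; cf.\ \cite[Subsection 2.2]{BNWS11}.

\begin{lem}
\label{lem:Lefschetz}
Let $Y$ be an even factor, with $\sigma$ and $d$ as in \eqref{eq:forms}. If $f$ is an automorphism of $Y$ without fixed points and $f^*\sigma=\zeta\sigma$, then $\zeta^d=1$ and $\zeta\neq1$.
\end{lem}

\begin{proof}
By the holomorphic Lefschetz formula \cite{AB68}, the alternating sum of the traces of $f^*$ on the spaces $H^k(Y,\OO_Y)$ is zero. By Hodge symmetry and \eqref{eq:forms}, this sum is the complex conjugate of $1+\zeta+\dots+\zeta^{d-1}$.
\end{proof}

\begin{lem}
\label{lem:free_factor}
In the setting of Lemma \ref{lem:cover}, let $p$ be a prime.
\begin{enumerate}[\normalfont (i)]
    \item If $z\in G$ has order $p$, then there exists $i\in I$ such that $z(i)=i$ and $z_i$ has no fixed point on $Y_i$.
    \item If $g\in G$ is $p$-singular, then there exists $i\in I$ with the following property: denoting by $\ell$ the length of the $\langle g\rangle$-orbit of $i$, the order of $\rho(g^\ell,i)$ is divisible by $p$ and divides $d_i$.
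\end{enumerate}
\end{lem}

\begin{proof}~

\medskip
\noindent (i) The orbits of $\langle z\rangle$ on $I$ have length $1$ or $p$. Since $z^p=1$, on the product of the factors in an orbit of length $p$ the element $z$ fixes every point of the form $(y,zy,\dots,z^{p-1}y)$. If $z$ also had a fixed point on each factor that it preserves, then it would have a fixed point on $\widetilde X$, which is impossible.

\medskip
\noindent (ii) Let $z\in\langle g\rangle$ be an element of order $p$, and choose $i$ as in (i). The stabilizer of $i$ in $\langle g\rangle$ is generated by $h\coloneqq g^\ell$, so $z$ is a power of $h$. Consequently, $h_i$ has no fixed point on $Y_i$ either, and Lemma \ref{lem:Lefschetz} yields $\rho(h,i)^{d_i}=1$. The same lemma shows that $\rho(z,i)\neq1$, so $\rho(z,i)$ has order $p$. Since it is a power of $\rho(h,i)$, the order of $\rho(h,i)$ is divisible by $p$.
\end{proof}

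\subsection{Cyclic Sylow subgroups of simple groups}

It is a known consequence of the classification that every finite simple group has a nontrivial cyclic Sylow subgroup; see \cite{KLST90}. We also need a lower bound on the prime, so we include the argument.

\begin{lem}
\label{lem:cyclic_Sylow}
Every nonabelian finite simple group $S$ has a nontrivial cyclic Sylow $p$-subgroup for some prime $p\geq5$.
\end{lem}

\begin{proof}
If $S$ is alternating of degree $n\geq5$, then by Bertrand's postulate there is a prime $p\geq5$ with $n/2<p\leq n$, and $|S|_p=p$. If $S$ is sporadic or the Tits group, then the largest prime divisor $p$ of $|S|$ satisfies $p\geq7$ and $|S|_p=p$; see \cite{Atlas}.

For groups of Lie type we use Zsigmondy's theorem \cite{Zsigmondy}: if $q\geq2$, $e\geq3$ and $(q,e)\neq(2,6)$, then there is a prime $p$ modulo which $q$ has order $e$. Such a prime is congruent to $1$ modulo $e$, and hence $p\geq5$.

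Assume that $S=\mathrm{PSL}_2(r^f)$ with $r$ prime. If $f=1$, take $p=r$. If $f\geq2$, then $r^{2f}-1$ has a prime divisor $p\geq5$; this follows from Zsigmondy's theorem, except for $r^f=8$, where we take $p=7$. A Sylow $p$-subgroup of $S$ lies in a cyclic torus.

Finally, let $S$ be any other group of Lie type over $\mathbb F_q$. Write its order polynomial as $q^N\prod_e\Phi_e(q)^{a(e)}$, where the $\Phi_e$ are the cyclotomic polynomials, and let $e$ be maximal with $a(e)>0$. The order formulas show that $e\geq3$ and $a(e)=1$. If $q$ has order $e$ modulo a prime $p$, then the Sylow $p$-subgroups of $S$ are therefore nontrivial and cyclic by \cite[Theorem 4.10.2]{GLS98}. There remains the case $(q,e)=(2,6)$, which concerns the groups
\[
    \mathrm{PSL}_6(2),\quad \mathrm{PSU}_4(2),\quad \mathrm{Sp}_6(2),\quad \Omega_8^+(2),\quad G_2(2)' .
\]
For these we have $|S|_p=p$ with $p=31,\,5,\,7,\,7,\,7$, respectively.
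\end{proof}

\section{Pointed monomial representations}
\label{section:representations}

This section is purely group-theoretic. We fix a prime $p$ throughout.

\begin{dfn}
\label{dfn:pointed}
Let $U$ be a representation of a finite group $H$.
\begin{enumerate}[(1)]
    \item We say that $U$ is \emph{pointed monomial} if it is a direct sum of lines that are permuted by $H$, and at least one of these lines is fixed pointwise by $H$.
    \item We say that $U$ is \emph{$p$-vanishing} if every $p$-singular element of $H$ has trace zero on $U$.
\end{enumerate}
\end{dfn}

Both properties are preserved under restriction to subgroups. If $U$ is $p$-vanishing and $P$ is a Sylow $p$-subgroup of $H$, then averaging the character over $P$ gives
\begin{equation}
\label{eq:Sylow_invariants}
    \dim U^P=\frac{\dim U}{|H|_p} .
\end{equation}

\begin{lem}
\label{lem:invariants}
Let $U$ be a $p$-vanishing pointed monomial representation of a finite group $H$, and let $N$ be a normal subgroup of $H$. Then $U^N$ is a $p$-vanishing pointed monomial representation of $H/N$.
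\end{lem}

\begin{proof}
For an $N$-orbit $o$ on the given set of lines, let $U_o$ be the sum of the lines in $o$. An $N$-invariant vector of $U_o$ is determined by its component in any one of these lines, so $\dim U_o^N\leq1$. The nonzero spaces $U_o^N$ are permuted by $H$, their direct sum is $U^N$, and the pointwise fixed line is one of them. Hence $U^N$ is pointed monomial.

The trace of $hN\in H/N$ on $U^N$ equals
\[
    \frac1{|N|}\sum_{n\in N}\tr(hn\mid U) .
\]
If $hN$ is $p$-singular in $H/N$, then every $hn$ is $p$-singular in $H$, so all the summands vanish.
\end{proof}

The following strict inequality is the key point of the paper.

\begin{prop}
\label{prop:strict}
Let $S$ be a nonabelian finite simple group with a nontrivial cyclic Sylow $p$-subgroup $P$. If $U$ is a $p$-vanishing pointed monomial representation of $S$, then
\[
    \dim U^S<\dim U^P .
\]
\end{prop}

\begin{proof}
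Suppose that $U^S=U^P$. By conjugation, we then have $U^S=U^{P'}$ for every Sylow $p$-subgroup $P'$ of $S$. We proceed in two steps.

\medskip
\emph{Step 1}: We will show that the stabilizer of each of the given lines acts trivially on it.

Let $L$ be one of the lines, let $K\subseteq S$ be its stabilizer, and let $W$ be the sum of the lines in its $S$-orbit. Assume that $K$ acts nontrivially on $L$. Then $W^S=0$. Since $W$ is a subrepresentation of $U$, it follows that $W^{P'}=0$ for every Sylow $p$-subgroup $P'$.

If $K\cap P'=\{1\}$ for some $P'$, then for $0\neq v\in L$ the vectors $gv$ with $g\in P'$ lie on pairwise distinct lines, and their sum is a nonzero element of $W^{P'}$. Hence $K\cap P'\neq\{1\}$ for every $P'$. Since $P'$ is cyclic, $K$ contains the unique subgroup of order $p$ of $P'$. Therefore, $K$ contains all the elements of order $p$ of $S$. These generate a nontrivial normal subgroup, so $K=S$. But $S$ is perfect and thus acts trivially on $L$, contrary to our assumption.

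\medskip
\emph{Step 2}: Conclusion.

By Step 1 we can choose a nonzero vector on each line so as to obtain a basis of $U$ that is permuted by $S$. Since $U$ is pointed, at least one vector of this basis is fixed by $S$. Hence every element of $S$ has trace at least $1$ on $U$. This is a contradiction, because $S$ contains an element of order $p$ and $U$ is $p$-vanishing.
\end{proof}

Now let $V$ be a $p$-vanishing pointed monomial representation of a finite group $G$. For a subgroup $N\subseteq G$ we set
\begin{equation}
\label{eq:nu}
    \nu_V(N)\coloneqq\frac{\dim V^N}{[G:N]_p} .
\end{equation}

\begin{cor}
\label{cor:monotonicity}
With the notation above, the following statements hold:
\begin{enumerate}[\normalfont (i)]
    \item If $N$ is normal in $G$, then $\nu_V(N)$ is a positive integer.
    \item If $M$ is a normal subgroup of $N$, then $\nu_V(N)\leq\nu_V(M)$.
    \item If, moreover, $N/M$ is a nonabelian simple group with a nontrivial cyclic Sylow $p$-subgroup, then $\nu_V(N)<\nu_V(M)$.
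\end{enumerate}
\end{cor}

\begin{proof}
If $N$ is normal in $G$, then Lemma \ref{lem:invariants} and \eqref{eq:Sylow_invariants} identify $\nu_V(N)$ with the dimension of the subspace of $V^N$ fixed by a Sylow $p$-subgroup of $G/N$. This subspace contains the pointwise fixed line, which proves (i).

For (ii) and (iii), set $U\coloneqq V^M$. By Lemma \ref{lem:invariants}, this is a $p$-vanishing pointed monomial representation of $N/M$. If $P$ is a Sylow $p$-subgroup of $N/M$, then \eqref{eq:Sylow_invariants} gives
\[
    \nu_V(N)=\frac{\dim U^{N/M}}{[G:N]_p}
    \quad\text{and}\quad
    \nu_V(M)=\frac{\dim U^{P}}{[G:N]_p} .
\]
Thus (ii) follows from the inclusion $U^{N/M}\subseteq U^P$, and (iii) from Proposition \ref{prop:strict}.
\end{proof}

\section{Solvability of the fundamental group}
\label{section:solvability}

We first construct the representations to which Corollary \ref{cor:monotonicity} will be applied.

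\begin{prop}
\label{prop:Vp}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$ and $\chi\coloneqq\chi(X,\OO_X)\neq0$, and set $G\coloneqq\pi_1(X)$. For every prime $p$ there exists a $p$-vanishing pointed monomial representation $V_p$ of $G$ with
\[
    \dim V_p=\chi_p\cdot|G|_p .
\]
\end{prop}

\begin{proof}
We use the notation of Subsection \ref{subsection:cover}.

\medskip
\emph{Step 1}: Construction of $V_p$.

Set $q_i\coloneqq(d_i)_p$ and $\rho_p(g,i)\coloneqq\rho(g,i)^{(p)}$. Then $q_{g(i)}=q_i$, and $\rho_p$ again satisfies \eqref{eq:cocycle}. The group $G$ acts on the set
\[
    B\coloneqq\prod_{i\in I}\{0,1,\dots,q_i-1\}
\]
by $(ga)_{g(i)}=a_i$. Let $V_p$ be the vector space with basis $(e_a)_{a\in B}$, and define
\[
    g\cdot e_a\coloneqq\Big(\prod_{i\in I}\rho_p(g,i)^{a_i}\Big)\,e_{ga} .
\]
This is an action, since the cocycle relation gives
\[
    g\cdot(h\cdot e_a)=\prod_{i\in I}\Big(\rho_p\big(g,h(i)\big)\,\rho_p(h,i)\Big)^{a_i}\,e_{gha}=(gh)\cdot e_a .
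\]
The lines $\C e_a$ are permuted by $G$ and the vector $e_0$ is invariant, so $V_p$ is pointed monomial. By \eqref{eq:order}, its dimension is $\prod_i q_i=\chi_p\cdot|G|_p$.

\medskip
\emph{Step 2}: We will show that $V_p$ is $p$-vanishing.

Fix $g\in G$. For an orbit $C$ of $\langle g\rangle$ on $I$, set $\zeta_C\coloneqq\prod_{j\in C}\rho_p(g,j)$. By \eqref{eq:cocycle}, we have $\zeta_C=\rho_p(g^{|C|},i)$ for any $i\in C$. An element $a\in B$ is fixed by $g$ precisely when it is constant on each orbit $C$. Denoting by $q_C$ the common value of the $q_i$ for $i\in C$, we obtain
\begin{equation}
\label{eq:trace}
    \tr(g\mid V_p)=\prod_C\big(1+\zeta_C+\dots+\zeta_C^{\,q_C-1}\big) .
\end{equation}

Assume now that $g$ is $p$-singular. Choose $i$ as in Lemma \ref{lem:free_factor}(ii), and let $C$ be its orbit. The order of $\rho(g^{|C|},i)$ is divisible by $p$ and divides $d_i$. Passing to $p$-primary parts, we infer that $\zeta_C\neq1$ and $\zeta_C^{\,q_C}=1$. Hence the corresponding factor of \eqref{eq:trace} vanishes.
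\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $G\coloneqq\pi_1(X)$. For each prime $p$, let $\nu_p$ be the function \eqref{eq:nu} associated with the representation $V_p$ of Proposition \ref{prop:Vp}. Then
\begin{equation}
\label{eq:endpoints}
    \nu_p(G)\geq1 \quad\text{and}\quad \nu_p\big(\{1\}\big)=\chi_p .
\end{equation}

\noindent (i) Assume that $p$ does not divide $\chi$. By Corollary \ref{cor:monotonicity}(ii) and \eqref{eq:endpoints}, the function $\nu_p$ equals $1$ on every term of a composition series of $G$. By Corollary \ref{cor:monotonicity}(iii), no nonabelian factor of this series has a nontrivial cyclic Sylow $p$-subgroup.

\medskip
\noindent (ii) Let $G=N_0\supset N_1\supset\dots\supset N_s=\{1\}$ be a chief series. By Corollary \ref{cor:monotonicity} and \eqref{eq:endpoints}, for every prime $p$ we obtain a chain of integers
\begin{equation}
\label{eq:chain}
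    1\leq\nu_p(N_0)\leq\nu_p(N_1)\leq\dots\leq\nu_p(N_s)=\chi_p .
\end{equation}
Suppose that $N_j/N_{j+1}$ is nonabelian. It is then a direct power of a nonabelian simple group $S$, so there is a normal subgroup $M$ of $N_j$ with $N_{j+1}\subseteq M$ and $N_j/M\simeq S$. By Lemma \ref{lem:cyclic_Sylow}, the group $S$ has a nontrivial cyclic Sylow $p$-subgroup for some $p\geq5$. For this prime, Corollary \ref{cor:monotonicity} yields
\[
    \nu_p(N_j)<\nu_p(M)\leq\nu_p(N_{j+1}) .
\]
Thus every nonabelian chief factor gives a strict inequality in \eqref{eq:chain} for some $p\geq5$. For a fixed $p$ there are at most $\chi_p-1$ strict inequalities in \eqref{eq:chain}, and the claimed bound follows.

\medskip
\noindent (iii) If $\chi=2^a3^b$, then all chief factors of $G$ are abelian by (ii), so $G$ is solvable. A weak Calabi--Yau manifold of even dimension has $\chi=2$.
\end{proof}

\begin{rem}
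There is a shorter argument when $\chi=1$ and every $\rho(g,i)$ is a $d_i$-th root of unity. In that case $G$ acts simply transitively by affine transformations on $\prod_i\mu_{d_i}$, and it is solvable by P.\ Hall's theorem, as in the work of Etingof--Schedler--Soloviev \cite{ESS99} on bijective cocycles. In general, however, the order of $\rho(g,i)$ need not divide $d_i$; for instance, it need not do so for the factor $F$ in the proof of Proposition \ref{prop:acyclic_to_CY} below. The representation $V_p$ serves as a substitute for the missing permutation action.
\end{rem}

\section{Applications}
\label{section:applications}

In this section we derive the remaining results announced in the introduction.

\subsection{Recognizing irreducible manifolds}

\begin{proof}[Proof of Theorem \ref{thm:characterization}]
The stated conditions are necessary by \eqref{eq:forms}. Conversely, assume that $\chi\coloneqq\chi(X,\OO_X)\in\{2,3\}$ and $H_1(X,\Z)=0$. Then $\pi_1(X)$ is perfect, and it is solvable by Theorem \ref{thm:main}(iii), so it is trivial. By Lemma \ref{lem:cover}, the manifold $X$ is a product of even factors with $\prod_i d_i=\chi$. Since $\chi$ is prime and $d_i\geq2$, there is exactly one factor. The even factors with $d=2$ are the K3 surfaces and the irreducible Calabi--Yau manifolds of even dimension, while those with $d=3$ are the IHS fourfolds.
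\end{proof}

\subsection{Realizing solvable groups}

The following construction is a geometric version of the use of wreath products by Ced\'o--Jespers--del R\'io \cite{CJdR10} in their study of involutive Yang--Baxter groups. We denote by $G_1\wr G_2=G_1^{G_2}\rtimes G_2$ the regular wreath product.

\begin{prop}
\label{prop:wreath}
Let $X_1$ and $X_2$ be compact K\"ahler manifolds with $c_1(X_j)=0$ and $\chi(X_j,\OO_{X_j})=1$. Then there exists a compact K\"ahler manifold $X$ with $c_1(X)=0$, $\chi(X,\OO_X)=1$ and
\[
    \pi_1(X)\simeq\pi_1(X_1)\wr\pi_1(X_2) .
\]
\end{prop}

\begin{proof}
Set $G_j\coloneqq\pi_1(X_j)$, and let $Z_j$ be the universal cover of $X_j$. The group $G\coloneqq G_1\wr G_2$ acts on the simply connected compact K\"ahler manifold
\[
    Z\coloneqq Z_1^{G_2}\times Z_2 ,
\]
in the natural way on $Z_1^{G_2}$ and through $G_2$ on $Z_2$. An element with nontrivial image in $G_2$ has no fixed point on $Z_2$. A nontrivial element of $G_1^{G_2}$ has no fixed point on one of the copies of $Z_1$. Hence the action is free. Since $\chi(Z,\OO_Z)=|G_1|^{|G_2|}\,|G_2|=|G|$, the quotient $X\coloneqq Z/G$ has the required properties.
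\end{proof}

\begin{prop}
\label{prop:acyclic_to_CY}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$ and $\chi(X,\OO_X)=1$. Then there exists a weak Calabi--Yau manifold $X'$ of even dimension with $\pi_1(X')\simeq\pi_1(X)$.
\end{prop}

\begin{proof}
Write $X=Z/G$, where $Z$ is the universal cover, and let $\kappa$ be the character by which $G$ acts on the line $H^0(Z,\omega_Z)$. By Lemma \ref{lem:cover}, the only holomorphic forms on $X$ are the constants, so $\kappa$ has order $m\geq2$. The Fermat hypersurface
\[
    F\coloneqq\big\{x_0^{2m}+\dots+x_{2m-1}^{2m}=0\big\}\subset\P^{2m-1}
\]
is an even factor with $\chi(F,\OO_F)=2$. The group $\mu_m$ acts on $F$ by rescaling $x_0$, and the residue description of the volume form shows that it acts faithfully on $H^0(F,\omega_F)$. We may therefore let $G$ act on $F$ through $G/\ker\kappa\simeq\mu_m$ in such a way that it acts on $H^0(F,\omega_F)$ by $\kappa^{-1}$.

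The diagonal action of $G$ on $Z\times F$ is free and preserves the volume form. Hence $X'\coloneqq(Z\times F)/G$ has even dimension, trivial canonical bundle and fundamental group $G$, and $\chi(X',\OO_{X'})=2$. By Lemma \ref{lem:cover}, the space of all holomorphic forms on $X'$ is spanned by $1$ and the volume form. Thus $X'$ is a weak Calabi--Yau manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
An admissible group is solvable by Theorem \ref{thm:main}(iii), and all its subgroups are admissible.

For the converse we argue by induction on $|\Gamma|$. The trivial group is admissible, since it embeds into the fundamental group of an Enriques surface. If $\Gamma$ is solvable and nontrivial, then it has a normal subgroup $K$ such that $C\coloneqq\Gamma/K$ has prime order. By induction and by assumption, there are embeddings $K\subseteq\pi_1(X_1)$ and $C\subseteq\pi_1(X_2)$, with $X_1$ and $X_2$ as in Proposition \ref{prop:wreath}. By the Krasner--Kaloujnine theorem \cite{KK51}, the group $\Gamma$ embeds into $K\wr C$. The latter embeds into $\pi_1(X_1)\wr\pi_1(X_2)$, by extending functions on $C$ by the identity element. Hence $\Gamma$ is admissible by Proposition \ref{prop:wreath}.

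Enriques surfaces and the Enriques fourfolds of index $3$ constructed in \cite{OS11,BNWS11} have holomorphic Euler characteristic $1$. Thus $\Z/2\Z$ and $\Z/3\Z$ are admissible. A group of order $2^a3^b$ is solvable by Burnside's theorem, so it is admissible as well. The final assertion follows from Proposition \ref{prop:acyclic_to_CY}.
\end{proof}

For comparison, we record what happens when no restriction is placed on the nonzero value of $\chi(X,\OO_X)$.

\begin{prop}
\label{prop:primes}
A finite group $G$ is the fundamental group of a compact K\"ahler manifold $X$ with $c_1(X)=0$ and $\chi(X,\OO_X)\neq0$ if and only if every prime dividing $|G|$ is the index of an Enriques manifold.
\end{prop}

\begin{proof}
Suppose that $G=\pi_1(X)$ and that $p$ divides $|G|$. By Lemma \ref{lem:free_factor}(i), the group $\Z/p\Z$ acts freely on some even factor $Y_i$, so $p$ divides $d_i$. If $p$ is odd, then $Y_i$ is an IHS manifold, and its quotient is an Enriques manifold of index $p$. The prime $2$ is the index of an Enriques surface.

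For the converse we may assume that $G$ is nontrivial, as K3 surfaces realize the trivial group. For every subgroup $C\subseteq G$ of prime order, choose an IHS manifold $Y_C$ with a free $C$-action, and set
\[
    Z_C\coloneqq\big\{f\colon G\to Y_C\mid f(cx)=c\cdot f(x) \ \text{ for all } c\in C,\ x\in G\big\}\simeq Y_C^{[G:C]} .
\]
The group $G$ acts on $Z_C$ by $(gf)(x)=f(xg)$. The evaluation map $f\mapsto f(1)$ is $C$-equivariant, so $C$ acts freely on $Z_C$. Hence $G$ acts freely on $\prod_C Z_C$, and the quotient has the required properties.
\end{proof}

In particular, an Enriques manifold of index $5$ would produce a manifold $X$ as in Theorem \ref{thm:main} whose fundamental group is the alternating group of degree $5$. By Theorem \ref{thm:main}(i), the number $\chi(X,\OO_X)$ would then be divisible by $15$.

\subsection{K\"ahler manifolds with nonnegative Ricci curvature}

\begin{cor}
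\label{cor:Ricci}
The conclusions of Theorem \ref{thm:main} hold for every compact K\"ahler manifold $X$ with nonnegative Ricci curvature and $\chi(X,\OO_X)\neq0$. In particular, a compact K\"ahler manifold with nonnegative Ricci curvature and no nonzero holomorphic forms of positive degree has finite solvable fundamental group.
\end{cor}

\begin{proof}
By \cite[Theorem 1.4]{CDP15}, the universal cover of $X$ splits holomorphically and isometrically as $\C^q\times Y\times Z$. Here $Y$ is a product of irreducible Calabi--Yau and IHS manifolds, $Z$ is a product of rationally connected manifolds, and $q$ is the irregularity of a suitable finite \'etale cover $\widehat X$ of $X$.

Holomorphic $1$-forms on $\widehat X$ are parallel by Bochner's formula. If $q>0$, then $\widehat X$ therefore carries a holomorphic vector field without zeros, and all its Chern numbers vanish by Bott's theorem \cite{Bott67}. This contradicts $\chi(X,\OO_X)\neq0$. Hence $q=0$, and $G\coloneqq\pi_1(X)$ is finite.

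The group $G$ permutes the de Rham factors, so it acts diagonally on $Y\times Z$. Since $H^k(Z,\OO_Z)=0$ for $k>0$, every automorphism of $Z$ has a fixed point by the holomorphic Lefschetz formula. Thus $G$ acts freely on $Y$. If $Y$ is a point, then $G$ is trivial. Otherwise, $Y/G$ is a compact K\"ahler manifold with vanishing first Chern class and fundamental group $G$, and
\[
    \chi(Y/G,\OO_{Y/G})=\frac{\chi(Y,\OO_Y)}{|G|}=\chi(X,\OO_X) .
\]
We conclude by applying Theorem \ref{thm:main} to $Y/G$.
\end{proof}

\end{document}
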